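# A Short Proof that Linearizability is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alur, McMillan and Peled showed that Linearizability for a bounded number of threads is in EXPSPACE, and Hamza proved the matching lower bound. We give a simpler proof of this lower bound. It uses no binary counter, checks the format of the first configuration only, and detects a single kind of error. It also applies when the specification is a deterministic automaton.

## 1 Introduction

Linearizability [7] requires each operation of a concurrent library to appear to take effect at one instant between its call and its return. Deciding it for one execution is NP-complete [5], and deciding it for a finite-state library with unboundedly many threads is impossible [2]. For a bounded number of threads and a regular specification, Alur, McMillan and Peled [1] gave an EXPSPACE algorithm, and Hamza [6] proved EXPSPACE-hardness.

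Hamza's proof, the only one we know, encodes a run of a Turing machine as a word in which every cell carries its address in binary, as in lower bounds for extended regular expressions [4, 8, 9]. One family of automata detects malformed configurations, including wrongly incremented addresses. A second family detects the ways in which each transition can be violated.

Our observation is that addresses never need to be checked. We give each cell one extra bit, and take the $n$ preceding bits as its *name*. The bits of the first configuration are arbitrary, and so is its length. We impose one rule: if two cells in consecutive configurations have the same name, the second is the correct update of the first, with the same bit. Each application of this rule aligns the names for the next one, so by induction the whole word is correct. Repeated names only add constraints. It therefore suffices that *some* choice of bits makes the names distinct, and a de Bruijn sequence [3] is such a choice.

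Several ingredients come from earlier work. From Hamza [6] we take the use of long overlapping calls as insertable letters, the comparison of two bit strings by complementary letters, and the use of a three-valued variable and a permissive specification to dispose of unwanted executions. Checking a computation by a local rule between consecutive configurations goes back to Meyer and Stockmeyer [10].

Our contributions are:

- a hardness proof in which one induction replaces the counter, the format checks after the first configuration, and the case analysis on transitions;
- a library whose analysis needs no counting of threads, together with a deterministic specification.

The arXiv version of [6], with which we compare throughout, leaves deterministic specifications for future work. We have not checked whether the journal version treats them.

Section 2 defines Linearizability and a problem on words, Fault Detection. Section 3 reduces Fault Detection to Linearizability. Section 4 shows that Fault Detection is EXPSPACE-hard and concludes with the theorem, including a proof of the upper bound.

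## 2 Definitions

### 2.1 Libraries

We use the model of [6]. There is one shared variable, with a finite domain and a given initial value. A *method* is a finite automaton with one initial and one final state, whose transitions are labelled $\mathsf{read}(d)$ or $\mathsf{write}(d)$. The first is enabled only when the variable holds $d$, and the second sets the variable to $d$. A *library* is a finite set of named methods.

A library is run by $k$ threads, all initially idle. In one step, an idle thread calls a method and enters its initial state, or a thread takes an enabled transition, or a thread in a final state returns and becomes idle. An *execution* is a finite sequence of steps. Its *trace* is its sequence of calls and returns, each tagged with its thread. A call with no matching return is *open*.

### 2.2 Linearizability

A *completion* of a trace removes some open calls and closes all the others by appending returns. In a completion, a call and its return form an *event*, labelled by the name of the method. An event *happens before* another if it returns before the other is called.

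A *linearization* of a trace is the word of labels obtained by listing the events of some completion in an order that respects happens-before. In particular, choosing distinct instants, one inside each event, and listing the events by their instants gives a linearization. A trace is *linearizable* with respect to a language $S$ if it has a linearization in $S$.

**Problem 1 (Linearizability).**

*Input:* A library, a nondeterministic finite automaton (NFA) for a language $S$ over the method names, and an integer $k$ in unary.

*Question:* Is every trace of the library with $k$ threads linearizable with respect to $S$?

### 2.3 Fault Detection

Let $n\ge 1$, and let $\Sigma$ be an alphabet with a distinguished letter $\#$, called a *wall*. Let $\beta:\Sigma\to\{0,1\}$ give the *bit* of each letter, extended letter by letter to words, and let $F:\Sigma^3\to\Sigma$.

A *suspect* is a word $u\,v\,u'\,e$ over $\Sigma$, with $|u|=|u'|=n$, $|v|\ge 2$ and $|e|=1$, such that

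$$vu' \text{ contains exactly } n \text{ walls}\qquad\text{and}\qquad e\ne F(u_n,v_1,v_2).$$

It is a *fault* if moreover $\beta(u)=\beta(u')$.

Intuitively, $v_1$ and $e$ are cells with names $\beta(u)$ and $\beta(u')$. The number of walls places them in consecutive configurations, and $F$ updates a cell from its neighbourhood.

**Problem 2 (Fault Detection).**

*Input:* $n$ in unary, $\Sigma$, $\#$, the tables of $\beta$ and $F$, and a deterministic finite automaton (DFA) for a language $R\subseteq\Sigma^*$.

*Question:* Does every word of $R$ contain a fault as a factor?

## 3 Reduction from Fault Detection to Linearizability

A small automaton can recognize a suspect, but cannot compare the two names. We make the comparison with $2n$ calls that overlap the whole word, each of which can be placed only once.

**Lemma 1.** *Fault Detection reduces in polynomial time to Linearizability, with the specification given by a DFA.*

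*Proof.* Let $A=\{\langle i,b\rangle : 1\le i\le n,\ b\in\{0,1\}\}$ be a set of new letters, called *marks*, enumerated as $a_1,\dots,a_{2n}$. Let $\dashv$ be one more new letter, and put $B=\Sigma\cup\{\dashv\}$.

**The library.** The variable ranges over $\{0,1,2\}$ and starts at $0$. There are $k=2n+1$ threads, and one method for each letter:

| Method | Body |
|---|---|
| $c\in\Sigma$ | $\mathsf{write}(1)$ |
| $\dashv$ | $\mathsf{write}(2)$ |
| $a\in A$ | $\mathsf{read}(0);\ \mathsf{read}(2)$ |

We call events labelled in $B$ *writers*, and events labelled in $A$ *readers*.

**The specification.** The *marking* of a suspect $uvu'e$ with $\beta(u)=b_1\cdots b_n$ and $\beta(u')=b'_1\cdots b'_n$ is the word

$$u_1\langle 1,b_1\rangle\cdots u_n\langle n,b_n\rangle\;\; v\;\; u'_1\langle 1,1-b'_1\rangle\cdots u'_n\langle n,1-b'_n\rangle\;\; e .$$

Its two marks with index $i$ differ exactly when $b_i=b'_i$. Hence:

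$(*)$ *A suspect is a fault if and only if its marking repeats no mark.*

Let $P$ be the set of markings of suspects, and define $S=(S_1\setminus S_2)\cup S_3$, where

$$S_1=a_1^*\cdots a_{2n}^*\,B^*,\qquad S_2=a_1^+\cdots a_{2n}^+\,R\dashv B^*,\qquad S_3=A^*\,\Sigma^*\,P\,B^*.$$

The languages $S_1$ and $S_2$ have DFAs of polynomial size, since $A$, $\Sigma$ and $\{\dashv\}$ are disjoint. So does $S_3$. After the initial block in $A^*$, the remaining marks show where $u$, $v$, $u'$ and $e$ lie, so there is nothing to guess. The automaton stores the previous letter, the number of these marks read so far, the distance to the latest mark (up to $3$), the triple $(u_n,v_1,v_2)$, and the number of walls since the $n$-th mark (up to $n+1$). The product of the three automata gives a DFA for $S$ in polynomial time.

We show that all traces are linearizable if and only if every word of $R$ contains a fault.

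$(\Rightarrow)$ Suppose $w\in R$ contains no fault. Consider the following execution. Each mark is called in its own thread and reads $0$. The last thread then runs the methods of $w\dashv$ one after the other. Finally, each mark reads $2$ and returns.

Every linearization $z$ of this trace is $w\dashv$ with each mark inserted exactly once. If $z\in S_1$, then $z=a_1\cdots a_{2n}\,w\dashv$, which is in $S_2$. If $z\in S_3$, then $z$ contains the marking of a suspect that is a factor of $w$, and this suspect is a fault by $(*)$, a contradiction. So $z\notin S$, and the trace is not linearizable.

$(\Leftarrow)$ Suppose every word of $R$ contains a fault, and take any execution. Close the open calls that have performed a write, and remove the other open calls. Let $z\in B^*$ list the writers in the order of their writes.

No method writes $0$, and only $\dashv$ writes $2$. So every reader of this completion is called before the first write, and returns after the first write by $\dashv$. Take the write of each writer as its instant. We then obtain a linearization by inserting the readers into $z$ in any order, at any places before the first $\dashv$.

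First put all readers at the front, sorted by label. The resulting word is in $S_1$, so we are done unless it is in $S_2$. In that case every mark labels at least one reader, and $z$ begins with $w\dashv$ for some $w\in R$. Choose a fault in $w$. By $(*)$, its marking needs each mark at most once, so we can move readers from the front to form this marking. The other readers stay at the front. This linearization is in $S_3$. ∎

## 4 Fault Detection is EXPSPACE-hard

Fix a language in EXPSPACE, and a deterministic one-tape Turing machine $\mathcal M$ that decides it in exponential space. The head starts on the leftmost cell, in state $q_0$, and never moves to the left of that cell. The machine accepts by entering a state $q_f\neq q_0$. Once halted, it repeats its last configuration forever.

**Lemma 2.** *Fault Detection is EXPSPACE-hard.*

*Proof.* Given an input $x$, we build an instance in which $R$ has a word without faults if and only if $\mathcal M$ accepts $x$. This suffices, as EXPSPACE is closed under complement. Lemmas 3 and 4 below give the two directions.

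Choose $n$, polynomial in $|x|$, such that $2^{n-1}$ is at least $|x|+2$ and at least the space bound of $\mathcal M$ on $x$. Let $\Delta$ be the set of cell *contents*: a tape symbol, paired with a state if the head is on the cell. Put

$$\Sigma=(\Delta\times\{0,1\})\cup\{\#\},\qquad \beta(d,b)=b,\qquad \beta(\#)=0 .$$

The next content of a cell is determined by its own content and those of its two neighbours. For $c\ne\#$, let $F(c^-,c,c^+)$ consist of this next content and the unchanged bit of $c$. Here a neighbouring wall counts as a blank cell without the head, and the content is chosen arbitrarily if the triple has several heads. Set $F(c^-,\#,c^+)=\#$.

Let $Y$ be the set of words over $\Delta\times\{0,1\}$ whose contents spell $x$ followed by at least two blanks, with the head on the first cell in state $q_0$. Their bits are arbitrary. Let $E$ be the set of letters carrying the state $q_f$, and put

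$$R=\#^n\,Y\,\#^n\,\Sigma^*\,E .$$

This language has a DFA with $O(n+|x|)$ states, so the instance can be built in polynomial time.

For $y\in Y$, define *rows* $y^{(0)}=y,\ y^{(1)},\ y^{(2)},\dots$, where each row comes from the previous one by applying $F$ at every position, with walls as the outer neighbours. Let $N=n+|y|$, and consider the infinite word

$$W=W_0W_1W_2\cdots=\#^n\,y^{(0)}\,\#^n\,y^{(1)}\,\#^n\,y^{(2)}\cdots .$$

It has three properties.

- **(a)** $W_{s+N}=F(W_{s-1},W_s,W_{s+1})$ for all $s\ge1$.
- **(b)** The bits of $W$ have period $N$, and any $N$ consecutive letters contain exactly $n$ walls.
- **(c)** If $W$ contains a letter of $E$, then $\mathcal M$ accepts $x$. The converse holds when $|y|\ge 2^{n-1}$.

Properties (a) and (b) follow directly from the definitions. For (c), the rows are the successive configurations of $\mathcal M$ on $x$ as long as the head stays within the first $|y|$ cells. If the head leaves these cells, it disappears into a wall, and no later row carries a state. This cannot happen when $|y|\ge 2^{n-1}$.

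**Lemma 3.** *If some $w\in R$ contains no fault, then $\mathcal M$ accepts $x$.*

*Proof.* The word $w=w_0w_1\cdots$ begins with $\#^ny\#^n$ for some $y\in Y$. It therefore agrees with the corresponding word $W$ on the first $N+n$ letters. Suppose that they first differ at a position $t\ge N+n$. Put $s=t-N$, and consider the factor

$$\underbrace{w_{s-n}\cdots w_{s-1}}_{u}\ \underbrace{w_s\cdots w_{t-n-1}}_{v}\ \underbrace{w_{t-n}\cdots w_{t-1}}_{u'}\ \underbrace{w_t}_{e}.$$

We have $|v|=|y|\ge2$, and all these letters except $e$ agree with $W$. By (b), $\beta(u)=\beta(u')$ and $vu'$ contains exactly $n$ walls. By (a), $F(u_n,v_1,v_2)=W_t\ne e$. So the factor is a fault, a contradiction.

Hence $w$ is a prefix of $W$. Its last letter is in $E$, so $\mathcal M$ accepts $x$ by (c). ∎

**Lemma 4.** *If $\mathcal M$ accepts $x$, then some $w\in R$ contains no fault.*

*Proof.* There is a cyclic binary word of length $2^n$ in which every binary word of length $n$ occurs exactly once [3]. (Follow an Euler circuit in the graph on $\{0,1\}^{n-1}$ in which each word of length $n$ is an edge from its prefix to its suffix. This graph is strongly connected, and all in-degrees and out-degrees are $2$.)

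Cut this cyclic word so that it begins with $0^n$, and choose $y\in Y$ such that $\beta(\#^ny)$ is the resulting word. This is possible because $|y|=2^n-n\ge2^{n-1}\ge|x|+2$. We have $N=2^n$. By (c), $W$ contains a letter of $E$. This letter is not in the first row, since $q_0\neq q_f$, so some prefix $w$ of $W$ is in $R$.

Suppose that $W$ contains a fault $uvu'e$. Since $\beta(u)=\beta(u')$, the choice of bits implies that $|uv|=jN$ for some integer $j$. Then $vu'$ also has length $jN$, and contains $jn$ walls by (b). Hence $j=1$, and $e$ lies $N$ positions after $v_1$. By (a), $e=F(u_n,v_1,v_2)$, a contradiction. So neither $W$ nor $w$ contains a fault. ∎

Lemmas 3 and 4 together prove Lemma 2. ∎

**Theorem 1.** *Linearizability is EXPSPACE-complete. It remains so when the specification is given by a DFA.*

*Proof.* Lemmas 1 and 2 give the lower bound. The upper bound is due to [1], and we recall the argument.

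The traces of the library are recognized by an NFA with silent moves, which stores the value of the variable and the state of each thread. A second such NFA recognizes which traces are linearizable. It stores a state of the automaton for $S$ and, for each thread, one of *idle*, *called $M$* and *done*. A call to $M$ changes *idle* to *called $M$*. A silent move changes *called $M$* to *done* while the automaton for $S$ reads $M$. A return changes *done* to *idle*. The NFA accepts when the stored state of the automaton for $S$ is accepting.

An accepting run gives a linearization in $S$: close the open calls that are *done*, remove the other open calls, and order the events by their silent moves. Conversely, let $e_1,\dots,e_m$ be an ordering of events that gives a linearization in $S$. Make the silent move of $e_j$ just after the latest of the calls of $e_1,\dots,e_j$, breaking ties by increasing $j$. This move precedes the return of $e_j$, because $e_j$ happens before none of these events. We thus obtain an accepting run.

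Both NFAs have exponential size, and inclusion between NFAs is decidable in space polynomial in their size. So Linearizability is in EXPSPACE. ∎

## 5 Conclusion

We proved that Linearizability is EXPSPACE-complete by letting the encoded computation choose its own cell names, which removes the need to verify a counter.

The proof keeps all the restrictions obtained in [6]. The number of threads is in unary, and there is one shared variable with three values. The methods have three shapes, each deterministic, loop-free and with at most three states. No instruction both reads and writes. In addition, the specification is deterministic.
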